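# Every closed Riemannian manifold has smeary Fréchet means, but not always in all directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran, Eltzner and Huckemann conjectured that every compact manifold carries a smeary distribution, one whose sample Fréchet means converge more slowly than $n^{-1/2}$. We prove this with no curvature assumption and with the mean at any prescribed point. At an open dense set of points we obtain smooth densities that are smeary of any prescribed even order, with an explicit limit law. We also show that the stronger form of the conjecture, smeariness in all directions, is false in every dimension $m\ge3$, although it holds on irreducible compact symmetric spaces.

## 1. Introduction

Let $M$ be a complete connected smooth Riemannian manifold without boundary, of dimension $m\ge1$, and put $c=d^2$. The Fréchet function of a compactly supported finite measure $\mu$ is $F_\mu(q)=\int c(q,x)\,d\mu(x)$. A *mean* is a global minimizer of $F_\mu$. Given a base point $p$, write $G_\mu=F_\mu-F_\mu(p)$.

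Let $\mu\ne\delta_p$ be a probability measure with unique mean $p$. Let $\hat p_n$ be any measurable, possibly randomized, choice of mean of $n$ independent samples. Put
$$V_n=\mathbb E\,d(\hat p_n,p)^2,\qquad \mathfrak m_n=nV_n/F_\mu(p).$$
In Euclidean space $\mathfrak m_n=1$. Following Tran, Eltzner and Huckemann [TEH], $\mu$ is *smeary* if $\sup_n\mathfrak m_n=\infty$, and *finite sample smeary* if $1<\sup_n\mathfrak m_n<\infty$. Working on complete Riemannian manifolds, they posed the following.

> **Conjecture** [TEH, Conjecture 1(b)]. All compact spaces feature smeariness.

They also use a stronger notion, *power smeariness*, in which the leading term of $G_\mu$ in normal coordinates is $\sum_jT_j|u_j|^{r+2}$ with $r>0$. Call $\mu$ *fully smeary* if $G_\mu(q)=o(d(p,q)^2)$ as $q\to p$. Power smeary measures are fully smeary. The conjecture thus has a literal form and a strong, all-directions form. We prove the first and disprove the second.

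### Previous results

On the circle, smeariness of every order occurs (Hotz and Huckemann [HH]), as do logarithmic rates [HEH]. On round spheres, Eltzner and Huckemann [EH] constructed examples with rate $n^{-1/6}$. Tran [T] and Eltzner [E] gave examples supported away from the cut locus. Eltzner also treated products, and spheres deformed away from the support. Pal [P] found the sharp support thresholds for smeary local means on spheres. Nakabayashi [N] proved general limit theorems and gave an anisotropic example on a flat torus.

The most general existence result I know is that of [TEH]. It gives a degenerate Hessian direction when the sectional curvature is at most $K>0$ and $M$ contains a simply connected geodesic submanifold of constant curvature $K$. All these constructions use a piece of constant curvature.

On arbitrary closed manifolds, Hotz, Le and Wood [HLW] prove a $\sqrt n$ limit theorem under hypotheses that include a nondegenerate Hessian. Huckemann and Lytchak [HL] show that measures with nonunique means are dense.

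### New results

Let $M^\circ$ be the open set of points with nonempty cut locus. If $M$ is compact, then $M^\circ=M$.

**Theorem A.** Every $p\in M^\circ$ is the unique mean of a smeary, absolutely continuous, compactly supported probability measure. Such measures are dense in total variation among the absolutely continuous, compactly supported probability measures having $p$ as a mean.

**Theorem B.** There is an open dense set $\Omega\subset M^\circ$ with the following property. For every $p\in\Omega$ and every even $r\ge2$, there is a probability measure $\mu$ with smooth compactly supported density and unique mean $p$ such that
$$G_\mu=s^{r+2}+|t|^2$$
in suitable smooth coordinates $(s,t)\in\mathbb R\times\mathbb R^{m-1}$ centred at $p$. Consequently $V_n\asymp n^{-1/(r+1)}$, and
$$n^{1/(2r+2)}\log_p\hat p_n\ \xrightarrow{\ \mathcal D\ }\ W^{1/(r+1)}\,e,$$
where $W$ is standard normal, the root is the real odd root, and $e\in T_pM\setminus\{0\}$.

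**Theorem C.** Let $m\ge3$ and $0<\varepsilon\le10^{-3}$, and consider the ellipsoid
$$M_\varepsilon=\{(w,\varepsilon z):\ w\in\mathbb R^{m-1},\ z\in\mathbb R^2,\ |w|^2+|z|^2=1\}\subset\mathbb R^{m+1}.$$
For every probability measure $\mu$ on $M_\varepsilon$ and every mean $p$ of $\mu$, there is a submanifold through $p$, of dimension at least $m-2$, on which $G_\mu(q)\ge\frac12d(p,q)^2$. Hence $M_\varepsilon$ carries no fully smeary measure, and in particular no power smeary measure.

**Theorem D.** Let $M$ be a compact symmetric space whose isotropy representation is irreducible. Every $p\in M$ is the unique mean of a smooth probability density with $G_\mu(q)\asymp d(p,q)^4$ and $V_n\asymp n^{-1/3}$.

Theorem D covers projective spaces (hence Kendall's planar shape spaces), Grassmannians and compact simple Lie groups. I do not know whether every closed surface carries a fully smeary measure.

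### Method

The starting point is the method of [P]. The Taylor coefficients of $F_\mu$ are integrals of $\mu$ against purely geometric kernels. Pal balances an inner bump near the mean against an outer bump to cancel the Hessian, and he rules out smeariness when a kernel has a fixed sign.

On a general manifold the kernels are unknown. We therefore place a small outer bump at the cut locus (compare [TEH]) and rescale. At suitable cut points the rescaled kernel is always a Euclidean cone, and Pal's balancing can then be done to any order. Small outer mass also makes the mean global. Theorem C is a sign obstruction for the kernel of rotational second derivatives.

We repeatedly use the following consequence of the triangle inequality:
$$|c(q,x)-c(p,x)-d(p,q)^2|\le 2\,d(p,q)\,d(p,x).\tag{1}$$

## 2. From the Fréchet function to sample means

Let $\mu$ be a compactly supported probability measure with unique mean $p$, and write $G=G_\mu$. Let $F_n$ be the empirical Fréchet function, and put
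$$\mathbb G_n(q)=\sqrt n\,\big(F_n(q)-F_n(p)-G(q)\big).$$
By (1), all sample means lie in a fixed compact ball. On this ball the functions $c(\cdot,x)$, $x\in\operatorname{supp}\mu$, are uniformly Lipschitz. Hoeffding's inequality and Dudley's entropy bound [VW, §2.2] give, for bounded $\delta$,
$$\mathbb E\sup_{d(p,q)\le\delta}|\mathbb G_n(q)|^4\le C\delta^4.\tag{2}$$

If $\mu$ is absolutely continuous, then $c(\cdot,x)$ is differentiable at $p$ for $\mu$-almost every $x$. By [V, Lemma 19.31], in any chart centred at $p$, for $\delta_n\to0$ and fixed $L$,
$$\sup_{|h|\le L}\big|\delta_n^{-1}\mathbb G_n(\delta_nh)-h\cdot Z_n\big|\to0\quad\text{in probability}.\tag{3}$$
Here $Z_n$ is the centred, normalized sum of the gradients at $p$. It converges in law to a centred Gaussian $Z$, which is nondegenerate by absolute continuity.

The next lemma is a standard M-estimation argument; compare [EH, N].

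**Lemma 1.**

(a) If $G\ge C^{-1}d(p,\cdot)^\kappa$ near $p$, with $\kappa\ge2$, then $V_n=O(n^{-1/(\kappa-1)})$.

(b) Let $\mu$ be absolutely continuous. Suppose $0<\delta_j=d(p,q_j)\to0$, $n_j\to\infty$ and $\sqrt{n_j}\,G(q_j)\le C\delta_j$. Then $\liminf_j V_{n_j}/\delta_j^2>0$.

(c) If $\mu$ is absolutely continuous and $G$ has the normal form in Theorem B, then the rate and limit law stated there hold.

*Proof.* (a) By uniqueness of the mean, the lower bound holds on the whole compact ball, with another constant. Put $\delta_n=n^{-1/(2\kappa-2)}$, so that $\sqrt n\,\delta_n^\kappa=\delta_n$. Since $\sqrt n\,G(\hat p_n)\le|\mathbb G_n(\hat p_n)|$, Markov's inequality and (2) give
$$\mathbb P\big(2^j\delta_n<d(\hat p_n,p)\le2^{j+1}\delta_n\big)\le C\,2^{-4j(\kappa-1)}.$$
Multiply by $4^{j+1}\delta_n^2$ and sum over $j\ge0$.

(b) Use normal coordinates, and pass to a subsequence with $q_j/\delta_j\to e$. Write $n=n_j$. By (3), the function $\sqrt n\,\delta_j^{-1}(F_n-F_n(p))$ is at most $C+e\cdot Z_n+o_{\mathbb P}(1)$ at $q_j$. It is at least $-|Z_n|/2+o_{\mathbb P}(1)$ on the ball of radius $\delta_j/2$. The open event $C+e\cdot Z<-|Z|/2$ has positive probability. So $\mathbb P(d(\hat p_n,p)>\delta_j/2)$ is bounded below for large $j$.

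(c) Take $\kappa=r+2$ and write $\hat p_n=\delta_n(\hat s,\hat t)$ in the given chart. By (a), $(\hat s,\hat t)$ is tight. By (2), $\delta_n^2|\hat t|^2\le G(\hat p_n)=O_{\mathbb P}(\delta_n^\kappa)$, so $\hat t\to0$ in probability.

Let $s_n=-(Z_{n,1}/\kappa)^{1/(\kappa-1)}$ be the minimizer of $s^\kappa+sZ_{n,1}$. Comparing $\hat p_n$ with $\delta_n(s_n,0)$ and using (3) gives
$$\hat s^\kappa+\hat sZ_{n,1}\le s_n^\kappa+s_nZ_{n,1}+o_{\mathbb P}(1).$$
Strict convexity and tightness imply $\hat s-s_n\to0$ in probability. This proves the limit law, and hence the lower bound on $V_n$. The upper bound is (a). ∎

## 3. Proof of Theorem A

For a finite measure $\mu$ put
$$\lambda(\mu)=\inf_{q\ne p}G_\mu(q)/d(p,q)^2.$$
Let $\omega$ be the image under $\exp_p$ of the uniform probability on a sufficiently small ball about $0$. Then $\lambda(\omega)>0$: near $p$ the function $F_\omega$ is strongly convex with a critical point at $p$, and elsewhere (1) applies.

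Fix $x_0\in\operatorname{Cut}(p)$ and put $D=d(p,x_0)+1$.

**Lemma 2.** Let $\mu$ be a compactly supported finite measure, let $0<\lambda'<\lambda(\mu)$, and let $\eta>0$. There is an absolutely continuous measure $\nu\ge0$ on $\bar B(p,D)$, of mass at most $\eta$, with $\lambda(\mu+\nu)=\lambda'$.

*Proof.* For $0<|u|<1$ put
$$\Delta_u(x)=|u|^{-2}\big(c(\exp_pu,x)+c(\exp_p(-u),x)-2c(p,x)\big).$$
By local semiconcavity of $c$, these kernels are bounded above on each compact set, uniformly in $u$. At a cut point, $\inf_u\Delta_u(x_0)=-\infty$ [CMS, Proposition 2.5].

Given $L$, choose $u$ with $\Delta_u(x_0)<-L$. The cut locus is closed and nowhere dense. So there is an absolutely continuous probability measure $\nu_1$, compactly supported in $B(x_0,1)\setminus\operatorname{Cut}(p)$, with $\Delta_u<-L$ on its support. Put $\bar v=\int\log_p\,d\nu_1$.

Fix $N>2D/\operatorname{inj}(p)$, independent of $L$. Let $\nu_2$ have mass $N$ and be uniform, in normal coordinates, on a small ball centred at $-\bar v/N$. Put $\nu=\eta(\nu_1+\nu_2)/(1+N)$. For large $L$ we have $\int\Delta_u\,d(\mu+\nu)<0$, so $\lambda(\mu+\nu)<0$.

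The function $G_\nu$ is smooth near $p$, with zero gradient at $p$. Together with (1), this gives $|G_\nu|\le C_\nu\, d(p,\cdot)^2$ on $M$. Thus $a\mapsto\lambda(\mu+a\nu)$ is continuous, and it equals $\lambda'$ for some $a\in(0,1)$. ∎

Let $\mu_0$ be an absolutely continuous, compactly supported probability measure having $p$ as a mean, for example $\omega$. Fix $\eta>0$ and put $\mu_1=\mu_0+\eta\omega$. Then $\lambda(\mu_1)>0$. Set $\lambda_j=2^{1-j}\lambda(\mu_1)$.

Apply Lemma 2 repeatedly to obtain $\mu_1\le\mu_2\le\cdots$ with $\lambda(\mu_j)=\lambda_j$. After stage $j$, choose $q_j\ne p$ with
$$G_{\mu_j}(q_j)\le2\lambda_j\delta_j^2,\qquad\delta_j=d(p,q_j),$$
and put $r_j=\min(1/j,\delta_j)$. Choose the later increments so that their total mass is at most
$$\min\Big(\eta,\ \frac{\lambda_j}{2(1+2D/r_j)}\Big).$$

The limit $\mu$ is absolutely continuous and compactly supported. By (1),
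$$|G_\mu-G_{\mu_j}|\le\tfrac12\lambda_j\,d(p,\cdot)^2\quad\text{wherever }d(p,\cdot)\ge r_j.$$
So $G_\mu\ge\frac12\lambda_jd(p,\cdot)^2$ there, and $p$ is the unique mean. Also $G_\mu(q_j)\le3\lambda_j\delta_j^2$. These two bounds force $q_j\to p$.

Normalize $\mu$ and apply Lemma 1(b) with $n_j=\lceil(\lambda_j\delta_j)^{-2}\rceil$. We get $n_jV_{n_j}\ge C^{-1}\lambda_j^{-2}\to\infty$. The total added mass is at most $2\eta$, which proves the density statement. ∎

**Remark.** Conjecture 1(a) of [TEH] says that there are finite sample smeary measures near every smeary measure. It is proved there for power smeary measures. On a closed manifold their mixture $\mu_t=(1-t)\mu+t\delta_p$ works for every smeary $\mu$. Indeed, $G_{\mu_t}\ge t\,d(p,\cdot)^2$, so $\sup_n\mathfrak m_n(\mu_t)<\infty$ by Lemma 1(a). For fixed $n$ and a fixed selection rule, $\mathfrak m_n(\mu_t)\to\mathfrak m_n(\mu)$ as $t\to0$. Hence the supremum exceeds $1$ for small $t$.

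## 4. Conical cut points

Cut loci can be very irregular. We show that, for an open dense set of base points, there is nevertheless a cut point at which $c$ is a smooth family of round cones.

**Definition.** A pair $(p,p')$ is *conical of rank $l\ge1$* if there is a smooth map $\sigma(q,z)\in\mathbb R^l$, defined near $(p,p')$ and vanishing at that pair, with the following properties.

* **(C1)** At $(p,p')$, $d_z\sigma$ is onto and $d_q\sigma=-P$. Here $T_pM=\mathbb R^m$ in a suitable orthonormal basis, and $P$ is the projection onto the first $l$ coordinates.
* **(C2)** To first order at $(p,p')$ we have $c=c(p,p')+\xi_0-\beta|\sigma|$, where $\xi_0$ is linear and $\beta>0$.
* **(C3)** Complete $\sigma(p,z)$ to a chart $(y(z),\sigma(p,z))$ centred at $p'$, and write $q=\exp_pu$. Then $(u,y,\sigma)$ is a chart of $M\times M$. We require $c$ to be a smooth function of the polar coordinates $(u,y,|\sigma|,\sigma/|\sigma|)$, up to and including $|\sigma|=0$.

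**Proposition 3.** There is an open dense set $\Omega\subset M^\circ$ such that every $p\in\Omega$ belongs to a conical pair $(p,p')$.

Steps 1 and 2 below are in the spirit of Warner [W] and Itoh and Tanaka [IT].

*Proof.* Let $U\subset M^\circ$ be open and nonempty. Let $\mathcal T\subset TM|_U$ be the set of vectors $v$ for which $t\mapsto\exp(tv)$ minimizes exactly up to time $1$. Since the cut time is continuous, $\mathcal T$ is closed in $TM|_U$ and is locally a continuous radial graph.

Let $k$ be the minimum over $\mathcal T$ of the nullity of $d\exp_v$, and let $\mathcal T_k$ be the set where it is attained. This set is open in $\mathcal T$, so its base points form a nonempty open subset of $U$. It suffices to show that the base point $p$ of any $v_0\in\mathcal T_k$ belongs to a conical pair.

**The case $k=0$.** Here $\exp_p$ is a diffeomorphism near $v_0$, so $\operatorname{Cut}(p)$ has positive $(m-1)$-dimensional Hausdorff measure. Outside a null set for this measure, every cut point is joined to $p$ by exactly two minimizing geodesics, both nonconjugate. This is due to Barden and Le; see [HLW, §2.3].

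Let $p'$ be such a point. Near $(p,p')$,
$$c=\min(c_1,c_2)=\tfrac12(c_1+c_2)-\tfrac12|c_1-c_2|$$
with $c_1,c_2$ smooth. The two geodesics have different velocities at both ends. So a multiple of $c_1-c_2$ serves as $\sigma$, with $l=1$.

From now on let $k\ge1$. Put $p'=\exp_pv_0$ and $l=k+1$. Write $\operatorname{Exp}(v)=(q,\exp_qv)$ for $v\in T_qM$, and let $v^+$ be the velocity of the corresponding geodesic at time $1$.

**Step 1: $\mathcal T_k$ is a smooth hypersurface transverse to rays.** Take a Schur complement of $d\exp_v$ near $v_0$. This gives a smooth $k\times k$ matrix $D(v)$ with the same nullity and comparable determinant. By minimality of $k$, it vanishes on $\mathcal T$ near $v_0$.

The radial derivative of $D$ at $v_0$ is the map $J'(0)\mapsto J'(1)$ from kernel to cokernel, where $J$ ranges over Jacobi fields vanishing at both ends. It is invertible, because the Wronskian identity makes $J'(1)$ orthogonal to the image of $d\exp_{v_0}$.

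So some entry of $D$ has nonzero radial derivative. Its zero set is locally a smooth radial graph containing the radial graph $\mathcal T$, and the two therefore coincide. It also follows that
$$|\det d\exp_v|\asymp\operatorname{dist}(v,\mathcal T)^k\quad\text{near }v_0.\tag{4}$$

**Step 2: the kernel of $d\exp_{v_0}$ is tangent to $\mathcal T_k$.** Use coordinates $w$ near the midpoint $w_0=\exp_p(v_0/2)$. The function
$$\mathcal E(w,z)=2c(p,w)+2c(w,z)$$
is smooth near $(w_0,p')$, and $w_0$ minimizes $\mathcal E(\cdot,p')$. For $v\in T_pM$ near $v_0$,
$$\mathcal E_w(\exp_p(v/2),\exp_pv)=0.$$
Let $H(v)$ be $\mathcal E_{ww}$ at the same point. Both $\mathcal E_{wz}$ and the differential of $v\mapsto\exp_p(v/2)$ are invertible. Differentiating the identity shows that $H(v)$ and $d\exp_v$ differ by invertible factors.

Let $a\in\ker d\exp_{v_0}$, and let $a'\in\ker H(v_0)$ be the corresponding midpoint variation. Since $\exp_p(v_0+sa)=p'+O(s^2)$,
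$$H(v_0+sa)=H(v_0)+s\,\mathcal E_{www}(a',\cdot,\cdot)+O(s^2).$$
At a minimum, the cubic form vanishes on the kernel of the Hessian. By polarization, so does the trilinear form.

Thus the kernel block of $H(v_0+sa)$ is $O(s^2)$, and the off-diagonal blocks are $O(s)$. Its determinant is therefore $O(s^{2k})$. By (4), $\operatorname{dist}(v_0+sa,\mathcal T)=O(s^2)$, as claimed.

Steps 1 and 2 apply at every point of $\mathcal T_k$. Hence $\operatorname{Exp}|_{\mathcal T_k}$ has constant rank $2m-l$. It maps a neighbourhood of $v_0$ submersively onto a submanifold $\Sigma=\{\sigma=0\}$ of codimension $l$.

The restriction $c|_\Sigma$ is smooth, since $c(\operatorname{Exp}v)=|v|^2$ on $\mathcal T$. The first projection $\Sigma\to M$ is a submersion, because $\mathcal T_k\to M$ is one. So $d_z\sigma$ is onto, and the slices $\Sigma_q=\{z:(q,z)\in\Sigma\}$ are submanifolds of codimension $l$.

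**Step 3: the minimizing geodesics form whole spheres.** Let $v$ be any minimizing vector with $\operatorname{Exp}v=(q,z)\in\Sigma$. By the first variation formula, $\xi(v)=(-2v,2v^+)$ is a supergradient of $c$. Hence
$$\xi(v)|_{T\Sigma}=d(c|_\Sigma).\tag{5}$$
Both $|v^+|$ and the component of $v^+$ tangent to $\Sigma_q$ are thus determined by $(q,z)$. So $v^+$ lies on a $k$-sphere $\Lambda_{(q,z)}$ in a translate of the normal space of $\Sigma_q$.

This sphere has positive radius, because the fibres of $\operatorname{Exp}|_{\mathcal T_k}$ have dimension $k\ge1$. The spheres form a smooth bundle $\pi:\Lambda\to\Sigma$ with $\dim\Lambda=2m-1$.

Let $\Psi:\Lambda\to TM$ send a final velocity to the initial velocity of its geodesic. Let $O$ be the interior of
$$\{\lambda\in\Lambda:\ \Psi(\lambda)\in\mathcal T_k,\ \operatorname{Exp}\Psi(\lambda)=\pi(\lambda)\}.$$
We use the following observation.

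$(*)$ If $\operatorname{Exp}$ maps a neighbourhood of $v$ in $\mathcal T_k$ into $\Sigma$, then $(\operatorname{Exp}v,v^+)\in O$.

Indeed, on that neighbourhood the map $v\mapsto(\operatorname{Exp}v,v^+)\in\Lambda$ has left inverse $\Psi$. It is an immersion between manifolds of equal dimension, and so it is open.

By $(*)$, $O$ meets $\Lambda_{(p,p')}$. We show that the intersection is closed. Let $\lambda_i\to\lambda$ with $\lambda_i\in O\cap\Lambda_{(p,p')}$. Then $v=\Psi(\lambda)$ lies in $\mathcal T$.

By continuity, $d\operatorname{Exp}_v\circ\, d\Psi_\lambda=d\pi_\lambda$, so the image of $d\operatorname{Exp}_v$ contains $T_{(p,p')}\Sigma$. It also contains $(0,v^+)$, which is not tangent to $\Sigma$. So the nullity at $v$ is at most $k$, and $v\in\mathcal T_k$.

A neighbourhood of $v$ in $\mathcal T_k$ therefore maps onto a submanifold $\Sigma'$ of the same dimension as $\Sigma$. For large $i$, this neighbourhood contains the $\Psi$-image of a neighbourhood of $\lambda_i$ in $O$. Hence $\Sigma'$ contains a neighbourhood of $(p,p')$ in $\Sigma$, and the two submanifolds agree near $(p,p')$. By $(*)$, $\lambda\in O$.

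Since $S^k$ is connected, $O\supset\Lambda_{(p,p')}$. After shrinking $\Sigma$, we have $O=\Lambda$.

**Step 4: (C1) and (C2).** By (5) and Step 3, the covectors of the minimizing geodesics from $p$ to $p'$ are exactly $\xi_0+\alpha\cdot d\sigma$, for a fixed $\xi_0$, where $\alpha$ runs through an ellipsoid in $\mathbb R^l$.

Their $q$-component $-2v$ is an affine function of $\alpha$. It is injective on the ellipsoid, hence on $\mathbb R^l$. So $d_q\sigma$ is onto, and a linear change of $\sigma$ gives (C1).

Translate $\alpha$ so that the $q$-component of $\xi_0$ lies in $\ker P$. Then $4|v|^2$ equals a constant plus $|\alpha|^2$. Since $|v|$ is constant, the ellipsoid is a sphere $|\alpha|=\beta$.

The directional derivative of $c$ is the minimum of these covectors, which is $\xi_0-\beta|d\sigma|$. As $c$ is locally Lipschitz, (C2) follows.

**Step 5: (C3).** Put $\Phi(\lambda,\tau)=\operatorname{Exp}((1-\tau)\Psi(\lambda))$. For small $\tau\ge0$,
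$$c\circ\Phi=(1-\tau)^2|\Psi(\lambda)|^2,$$
which is smooth. Write $\sigma\circ\Phi=\tau\,\eta(\lambda,\tau)$ with $\eta$ smooth. On each fibre of $\Lambda$, the map $\eta(\lambda,0)=-d_z\sigma(v^+)$ parametrizes an ellipsoid centred at $0$. Therefore
$$(\lambda,\tau)\mapsto\big(u\circ\Phi,\ y\circ\Phi,\ \tau|\eta|,\ \eta/|\eta|\big)$$
maps $\Lambda_{(p,p')}\times\{0\}$ bijectively onto $\{0\}\times S^{l-1}$, with invertible differential. It is thus a diffeomorphism between neighbourhoods of these compact sets. For $\tau\ge0$ it gives the polar coordinates of $\Phi(\lambda,\tau)$. This proves (C3). ∎

## 5. Balancing two bumps to any order

Fix a conical pair $(p,p')$ of rank $l$, and identify $\mathbb R^l$ with the range of $P$. Put $\rho(x)=\sqrt{1+|x|^2}$. A *profile* is a smooth function $\phi$ on $\mathbb R^l$ with $|\phi|\le C\rho^{-2l-1}$. For a profile $\phi$ and $a\in\mathbb R^m$, define the smooth functions
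$$K\phi(x)=\int|x-x'|\,\phi(x')\,dx',\qquad f_{a,\phi}(u)=|u|^2-2a\cdot u-K\phi(Pu)+K\phi(0).$$

**Lemma 4.** Let $\mathcal V$ be a finite-dimensional space of profiles, and let $(a,\phi)$ range over a bounded open subset of $\mathbb R^m\times\mathcal V$. There are $\varepsilon_i\to0$ and signed measures $\mu^i_{a,\phi}$, with smooth compactly supported densities, such that the following hold.

1. The functions $f^i_{a,\phi}(u)=\varepsilon_i^{-2}G_{\mu^i_{a,\phi}}(\exp_p\varepsilon_iu)$ converge to $f_{a,\phi}(u)$, with all derivatives in $(a,\phi,u)$, uniformly on bounded sets.
2. If $\phi\ge0$, then $\mu^i_{a,\phi}$ is a nonzero positive measure, and $G_{\mu^i_{a,\phi}}(q)>0$ for $d(p,q)\ge R\varepsilon_i$. Here $R$ is independent of $i,a,\phi$.

*Proof. Inner bump.* Fix an even smooth compactly supported probability density on $\mathbb R^m$. Let $\omega_{\varepsilon,a}$ be its image under $w\mapsto\exp_p\varepsilon(a+w)$. The function $\varepsilon^{-2}c(\exp_p\varepsilon u,\exp_p\varepsilon w)$ extends smoothly to $\varepsilon=0$, with value $|u-w|^2$. So, with all derivatives,
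$$\varepsilon^{-2}G_{\omega_{\varepsilon,a}}(\exp_p\varepsilon u)\to|u|^2-2a\cdot u.$$

*Outer bump.* Let $\psi\in C_c^\infty(\mathbb R^l)$. Fix a probability density $\chi\in C_c^\infty(\mathbb R^{m-l})$, omitted if $l=m$. Let $\nu_{\varepsilon,\psi}$ be the measure under which $\varepsilon^{-1}(y(z),\sigma(p,z))$ has density $\chi\otimes\psi$.

In the chart $(u,y,\sigma)$, write $\sigma(p,z)=T(u,y,\sigma)$. By (C1), the function $T_\varepsilon=\varepsilon^{-1}T(\varepsilon u,\varepsilon y,\varepsilon\sigma)$ extends smoothly to $\varepsilon=0$, with value $\sigma+Pu$. Changing variables gives
$$\int\frac{c(\exp_p\varepsilon u,z)-c(p,p')}{\varepsilon}\,d\nu_{\varepsilon,\psi}(z)=\iint\frac{c(\varepsilon u,\varepsilon y,\varepsilon\sigma)-c(p,p')}{\varepsilon}\,\chi(y)\,\psi(T_\varepsilon)\det(\partial_\sigma T_\varepsilon)\,dy\,d\sigma.$$

Use polar coordinates for $\sigma$. By (C3), the integrand is smooth up to $\varepsilon=0$. Its support is uniformly bounded for bounded $u$. So the integral is smooth in $(\varepsilon,u)$ up to $\varepsilon=0$.

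Let $b$ be the $q$-component of $\xi_0$. Evaluating at $\varepsilon=0$ by (C2), we obtain, with all derivatives,
$$\varepsilon^{-1}G_{\nu_{\varepsilon,\psi}}(\exp_p\varepsilon u)\to\Big(\int\psi\Big)\,b\cdot u-\beta\big(K\psi(Pu)-K\psi(0)\big).$$

*Combination.* The rescaled function of the measure
$$\omega_{\varepsilon,a'}+\frac{\varepsilon}{\beta}\,\nu_{\varepsilon,\psi},\qquad a'=a+\frac{b}{2\beta}\int\psi,$$
therefore converges to $f_{a,\psi}$.

Take $\psi=\zeta_i\phi$, where $0\le\zeta_i\le1$ is a smooth compactly supported cutoff equal to $1$ on the ball of radius $i$. Then $f_{a,\zeta_i\phi}\to f_{a,\phi}$ with all derivatives on bounded sets. Since $\mathcal V$ is finite-dimensional, choosing each $\varepsilon_i$ small enough gives statement 1.

If $\phi\ge0$, the measure is positive and has mass at least $1$. Its first moment about $p$ is at most $C\varepsilon_i$, with $C$ independent of $i,a,\phi$. Statement 2 follows from (1). ∎

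To invert $K$ we use stereographic projection, as in Lieb's work on Riesz kernels [L]. Put $\hat x=(2x,|x|^2-1)/\rho(x)^2\in S^l$.

**Lemma 5.** For every polynomial $Y$ on $S^l$ there is a profile $\phi$ with $K\phi(x)=\rho(x)Y(\hat x)$. In particular, $K\phi$ can have any prescribed finite Taylor polynomial at $0$. Moreover, $K\phi_1=\rho$ for a positive multiple $\phi_1$ of $\rho^{-2l-1}$.

*Proof.* We have $|\hat x-\hat x'|=2|x-x'|/(\rho(x)\rho(x'))$ and $d\hat x=2^l\rho^{-2l}dx$. Hence
$$K\big(\rho^{-2l-1}Y(\hat\cdot)\big)(x)=2^{-l-1}\rho(x)\int_{S^l}|\hat x-\hat x'|\,Y(\hat x')\,d\hat x'.$$
By the Funk–Hecke theorem, the last integral operator is a scalar on the spherical harmonics of each degree $j$. The scalar is positive for $j=0$.

For $j\ge1$ use the uniformly convergent expansion
$$|\hat x-\hat x'|=\sqrt2\,\Big(1-\sum_{i\ge1}a_i(\hat x\cdot\hat x')^i\Big),\qquad a_i>0.$$
The kernel $(\hat x\cdot\hat x')^i$ has quadratic form $\|\int\hat x^{\otimes i}Y\|^2\ge0$. This is positive if $Y$ is a nonzero harmonic of degree $i$. So the scalar is negative, and the operator is invertible on polynomials.

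Finally, the first $l$ components of $\hat x$ are local coordinates at $x=0$. This gives the statement on Taylor polynomials. ∎

### Proof of Theorem B

Let $p\in\Omega$, with $\Omega$ as in Proposition 3, and put $\kappa=r+2$.

**A model with a curve of minima.** If $l=1$, take an even profile $\phi_0$ with $0<\phi_0\le1$ that equals $1$ on $[-1,1]$ and equals $\rho^{-3}$ near infinity. Put $a_*=0$. Since $(K\phi_0)''=2\phi_0$, the function $f_{a_*,\phi_0}$ is $|u-Pu|^2$ plus a convex function of $u_1$ vanishing on $[-1,1]$.

If $l\ge2$, take $\phi_0=4\phi_1(\cdot+\sqrt3e_2)$ and $a_*=-\sqrt3e_2$. Then
$$f_{a_*,\phi_0}(u)=\big(\rho(Pu+\sqrt3e_2)-2\big)^2+|u-Pu|^2.$$
This vanishes on the circle $u_1^2+(u_2+\sqrt3)^2=3$ in the $(u_1,u_2)$-plane.

In both cases $f_{a_*,\phi_0}\ge|u-Pu|^2$, and $f_{a_*,\phi_0}$ vanishes on a curve through $0$ tangent to $e_1$. Also $\phi_0\ge C^{-1}\rho^{-2l-1}$.

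**A model of order $\kappa$.** By Lemma 5 there is a profile $\psi$ with
$$K\psi(x)=|x|^\kappa\rho(x)^{1-\kappa}+\rho(x)^{-3}\sum_{j=3}^{l}x_j^2.$$
Choose $\eta>0$ so small that $\phi_*=\phi_0-\eta\psi\ge(2C)^{-1}\rho^{-2l-1}$. Then
$$f_*(u):=f_{a_*,\phi_*}(u)=f_{a_*,\phi_0}(u)+\eta K\psi(Pu)$$
is positive for $u\ne0$. Write $u=(s,t)\in\mathbb R\times\mathbb R^{m-1}$. The formulas show that $\partial_t^2f_*(0)$ is positive definite.

For $f$ smoothly close to $f_*$ and small $s$, let $t_f(s)$ be the unique minimizer of $f(s,\cdot)$ near $0$. Put $\bar f(s)=f(s,t_f(s))$. Then
$$\bar f_*(s)=\eta s^\kappa+O(|s|^{\kappa+1}).$$
The lower bound follows from $f_*\ge\eta K\psi(Pu)$. The upper bound follows by evaluating $f_*$ on the curve above.

**Exact cancellation on $M$.** Let $\mathcal V$ be spanned by $\phi_*$ and finitely many profiles whose transforms realize all Taylor polynomials of degree at most $\kappa$ at $0$. All elements of $\mathcal V$ near $\phi_*$ are positive. Define
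$$J(f)=\big(\partial_tf(0),\ \bar f'(0),\dots,\bar f^{(\kappa)}(0)\big)\in\mathbb R^{m-1}\times\mathbb R^\kappa.$$

We claim that $(a,\phi)\mapsto J(f_{a,\phi})$ is a submersion at $(a_*,\phi_*)$. A variation $h$ of $f_*$ varies $\bar f_*$ by $h(s,t_{f_*}(s))$, because $\partial_tf_*=0$ along that curve. The available variations include
$$h=\tau\cdot t+Q(s)+O(|u|^{\kappa+1})$$
for every $\tau\in\mathbb R^{m-1}$ and every polynomial $Q$ of degree at most $\kappa$ with $Q(0)=0$. The choice of $\tau$ prescribes the first component of the variation of $J$, and $Q$ then prescribes the others. This proves the claim.

By Lemma 4, the maps $(a,\phi)\mapsto J(f^i_{a,\phi})$ converge in $C^1$ to this submersion. By the inverse function theorem there are $(a_i,\phi^{(i)})\to(a_*,\phi_*)$ such that $f^i:=f^i_{a_i,\phi^{(i)}}$ satisfies $J(f^i)=J(f_*)$ for large $i$.

Then $f^i\to f_*$ with all derivatives, $t_{f^i}(0)=0$, and $\bar f^i(s)=\eta s^\kappa+O(|s|^{\kappa+1})$ uniformly in $i$. On a neighbourhood of $0$ independent of $i$, we get
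$$f^i(s,t)\ge\tfrac12\eta s^\kappa+C^{-1}|t-t_{f^i}(s)|^2.$$
On the rest of the ball $|u|\le R$, uniform convergence gives $f^i>0$ for large $i$. Statement 2 of Lemma 4 covers the rest of $M$. So $p$ is the unique mean of the corresponding positive measure.

Fix one such $i$ and normalize the measure. The Morse lemma with parameter $s$ turns $G_\mu$ into $s^\kappa g(s)+|t|^2$, with $g$ smooth and positive. Replacing $s$ by $s\,g(s)^{1/\kappa}$ gives the normal form. Lemma 1(c) finishes the proof. ∎

### Proof of Theorem D

By homogeneity and Proposition 3, $p$ belongs to a conical pair. Let $H$ be the compact group of isometries fixing $p$, with its Haar probability measure. It acts irreducibly on $T_pM$ and contains $-I$. In particular,
$$\int_H|Phu|^2\,dh=\frac lm|u|^2.$$

Average the measures $\mu^i_{0,\theta\phi_1}$ over $H$. Their rescaled functions are even, and their Hessians at $0$ are multiples of the identity. They converge with all derivatives to
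$$|u|^2-\theta\int_H\big(\rho(Phu)-1\big)\,dh,$$
whose Hessian at $0$ is $(2-\theta l/m)I$. By the intermediate value theorem, there are $\theta_i\to2m/l$ at which the Hessians vanish exactly. For $\theta=2m/l$ the limit equals
$$\frac ml\int_H\big(\rho(Phu)-1\big)^2\,dh.$$
This is positive for $u\ne0$. By Cauchy–Schwarz, its quartic term is at least $\frac{l}{4m}|u|^4$.

So for large $i$ the rescaled function is comparable to $|u|^4$ on $|u|\le R$. Statement 2 of Lemma 4 is preserved by averaging and gives global uniqueness. Normalize the measure. Lemma 1(a), and Lemma 1(b) with $\delta_n=n^{-1/6}$, give $V_n\asymp n^{-1/3}$. ∎

## 6. Proof of Theorem C

Write points of $M_\varepsilon$ as $(w,z)$ with $|w|^2+|z|^2=1$. The metric is $|dw|^2+\varepsilon^2|dz|^2$. Let $p=(w_0,z_0)$ be a mean of $\mu$, and let $X=(w_1,z_1)$ have law $\mu$.

**Step 1: locating the mean.** To join $(w,z)$ to $(w',z')$, move $w$ along a segment with the direction of $z$ fixed, and then rotate $z$. Along the segment $|z|$ is concave, so its total variation is at most $2$. Hence
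$$|w-w'|\le d\le|w-w'|+6\varepsilon,\qquad 0\le c-|w-w'|^2\le25\varepsilon.\tag{6}$$
Comparing $p$ with a point whose first component is $\mathbb Ew_1$ gives
$$|w_0-\mathbb Ew_1|\le5\sqrt\varepsilon.\tag{7}$$

Choose, measurably in $X$, a minimizing geodesic $(w(t),z(t))$, $0\le t\le1$, from $p$ to $X$. Its length $\ell$ is at most $2.006$. The expectation of $-2$ times its initial velocity is a supergradient of $F_\mu$ at a minimum, so it vanishes:
$$\mathbb E\,\dot w(0)=0,\qquad\mathbb E\,\dot z(0)=0.\tag{8}$$

**Step 2: an exact energy identity.** The geodesic equations are
$$\ddot w=-\lambda w,\qquad\varepsilon^2\ddot z=-\lambda z,\qquad\lambda=\frac{|\dot w|^2+|\dot z|^2}{|w|^2+\varepsilon^{-2}|z|^2}\ge0.$$
Put
$$Q(h)=\int_0^1\big(|\dot h|^2-\lambda|h|^2\big),\qquad Q_\varepsilon(k)=\int_0^1\big(\varepsilon^2|\dot k|^2-\lambda|k|^2\big).$$
Let $(w+h,z+k)$ be any path on the ellipsoid ending at $X$. The constraint gives $2(w\cdot h+z\cdot k)=-|h|^2-|k|^2$. Integrating by parts, the energy of this path is exactly
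$$\ell^2-2\dot w(0)\cdot h(0)-2\varepsilon^2\dot z(0)\cdot k(0)+Q(h)+Q_\varepsilon(k).\tag{9}$$
This device is familiar from harmonic maps into spheres.

We claim that
$$Q_\varepsilon(k)\ge0\quad\text{whenever }k(0)=k(1)=0.\tag{10}$$
Embed $M_\varepsilon$ in the analogous ellipsoid with $z\in\mathbb R^3$. Along a geodesic there, $z$ solves a linear second-order equation with scalar coefficient, so it stays in a plane through $0$. If both endpoints lie in $M_\varepsilon$, an orthogonal map of $\mathbb R^3$ fixing their $z$-components moves that plane to $\mathbb R^2$. The embedding therefore preserves distances, and our geodesic still minimizes in the larger ellipsoid. Its second variation in the new coordinate gives (10) for scalar $k$, and hence for vector-valued $k$.

**Step 3: estimates for $\lambda$.** Since $\lambda=-(w\cdot\ddot w+\varepsilon^2z\cdot\ddot z)$, integration by parts gives $\int\lambda\le\ell^2+2\ell\le9$. Taking $k=t(1-t)$ in (10) gives $\int\lambda\,t^2(1-t)^2\le\varepsilon^2/3$. By Cauchy–Schwarz,
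$$\int_0^1t(1-t)\lambda\le2\varepsilon.\tag{11}$$

Suppose in addition that $|w_0|\le1/2$. For $t\le1/10$ we have $|w|\le0.701$, so $|z|^2\ge1/2$ and $\lambda\le2\varepsilon^2(|\dot w|^2+|\dot z|^2)$. By (6),
$$\varepsilon^2\int_0^1|\dot z|^2\le\ell^2-|w_0-w_1|^2\le25\varepsilon.$$
Thus $\int_0^{1/10}\lambda\le2\varepsilon^2\ell^2+50\varepsilon\le51\varepsilon$. Using (11) on $[1/10,1]$, we obtain
$$\int_0^1(1-t)\lambda\le71\varepsilon\qquad\text{if }|w_0|\le\tfrac12.\tag{12}$$

**Step 4: the kernel.** By (10), $Q(h)\ge(1-\varepsilon^2)\int|\dot h|^2$ when $h$ vanishes at both ends. So a nonzero solution of $\ddot y=-\lambda y$ has at most one zero in $[0,1]$. Let $\alpha,\beta$ be the solutions with
$$\alpha(0)=\beta(1)=1,\qquad\alpha(1)=\beta(0)=0.$$
They are nonnegative and concave. Put $A=-\dot\alpha(0)$ and $B=\dot\beta(0)$. Constancy of the Wronskian gives $B=-\dot\alpha(1)$. So $\beta\le Bt$ and $\alpha\le B(1-t)$. Taylor's formula gives
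$$B=1+\int_0^1(1-t)\lambda\beta,\qquad A=1-\int_0^1(1-t)\lambda\alpha.$$
By (11), $1\le B\le(1-2\varepsilon)^{-1}\le1+3\varepsilon$. Thus $A$ and $B$ are bounded random variables.

Among functions with $h(0)=\delta$ and $h(1)=0$, the form $Q$ is minimized by $\alpha\delta$. Therefore
$$Q(h)\ge A|\delta|^2.\tag{13}$$

If $|w_0|\le1/2$, then (12) gives $A\ge1-72\varepsilon$.

If $|w_0|>1/2$, use $w=\alpha w_0+\beta w_1$, which gives $\dot w(0)=-Aw_0+Bw_1$. By (8), $(\mathbb EA)\,w_0=\mathbb E[Bw_1]$. By (7),
$$|\mathbb EA-1|\le2(5\sqrt\varepsilon+3\varepsilon)<0.4.$$
In both cases $\mathbb EA\ge0.6$.

**Step 5: conclusion.** Suppose $w_0\ne0$. Consider the $(m-2)$-sphere of points $q=(w_0+\delta,z_0)$ with $|w_0+\delta|=|w_0|$. A path from $q$ to $X$ has $h(0)=\delta$ and $k(0)=0$. By (9), (10) and (13),
$$c(q,X)\ge c(p,X)-2\dot w(0)\cdot\delta+A|\delta|^2.$$
Taking expectations and using (8) gives $G_\mu(q)\ge0.6\,|\delta|^2$.

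Suppose $w_0=0$. Consider the $(m-1)$-manifold of points $q=(\delta,\sqrt{1-|\delta|^2}\,z_0)$. Now $|k(0)|\le|\delta|^2$ and $|k|\le2$. The function $k_0=k-(1-t)k(0)$ vanishes at both ends and satisfies
$$\int|\dot k|^2\ge\int|\dot k_0|^2,\qquad|k|^2-|k_0|^2\le4(1-t)|\delta|^2.$$
By (10) and (12), $Q_\varepsilon(k)\ge-284\,\varepsilon|\delta|^2$. Then (8), (9) and (13) give
$$G_\mu(q)\ge(1-356\,\varepsilon)|\delta|^2\ge0.6\,|\delta|^2.$$

In both cases $d(p,q)/|\delta|\to1$ as $q\to p$ in the submanifold. Restricting to a small neighbourhood of $p$ gives $G_\mu(q)\ge\frac12d(p,q)^2$. Since $m\ge3$, the submanifold has positive dimension, so $\mu$ is not fully smeary. ∎
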